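# A short proof of purity and parity vanishing for Iwahori orbits on loop symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yi proved that the intersection complexes of Iwahori orbit closures in the loop space of a symmetric variety are pointwise pure, satisfy parity vanishing, and compute the affine Kazhdan–Lusztig–Vogan polynomials. We give a short proof built on one cocharacter attached to each orbit. It needs no affine flag slices, no formulas for the Hecke action, and no appeal to the finite-dimensional theorem of Lusztig and Vogan. It also covers twisted loop spaces.

## 1. Introduction

### The theorem

Let $G$ be a connected reductive group over $k=\overline{\mathbb F}_p$, with $p$ odd. Let $\theta_0$ be an involution of $G$ preserving a Borel pair $(B,T)$, and let $I\subset LG=G(\!(t)\!)$ be the corresponding Iwahori subgroup. Fix $\varepsilon=\pm1$ and put
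$$\theta(g)(t)=\theta_0(g(\varepsilon t)),\qquad \mathcal X=\{y\in LG:\theta(y)=y^{-1}\},\qquad g\cdot y=gy\theta(g)^{-1}.$$
For $\varepsilon=1$, the map $g\mapsto g\theta_0(g)^{-1}$ identifies the loop space of $G/G^{\theta_0}$ with a closed $LG$-stable part of $\mathcal X$. The case $\varepsilon=-1$ is the twisted case. We do not assume that $G$ is simply connected or that $G^{\theta_0}$ is connected.

For an $I$-orbit $j:O\hookrightarrow\overline O$ and an irreducible equivariant $\overline{\mathbb Q}_\ell$-local system $L$ on $O$, write
$$\Delta(O,L)=j_!L,\qquad \nabla(O,L)=j_*L,\qquad \mathrm{IC}(O,L)=j_{!*}L.$$
Functors are derived, and all three complexes restrict to $L$ in degree $0$. We will see that $L$ has rank one and order at most two. We give it a Weil structure of finite order. The field of definition $\mathbb F_q$ is enlarged freely, so Frobenius eigenvalues are taken up to roots of unity.

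Call an equivariant Weil complex on a finite union of orbits **Tate** if all Frobenius eigenvalues on its stalks are integral powers of $q$. Let $\mathcal M$ be the free $\mathbb Z[\mathbf q^{\pm1}]$-module on symbols $m_{O,L}$. Tate complexes have classes in $\mathcal M$, additive in triangles, with $[\Delta(O,L)(-n)]=\mathbf q^n m_{O,L}$.

A *dimension theory* is an integer-valued function $\delta$ on orbits such that $\delta(O)-\delta(O')=\operatorname{codim}(O',\overline O)$ whenever $O'\subset\overline O$. Lemma 5 constructs one. Fix any.

**Theorem.**

**(a)** For every orbit $i:O'\hookrightarrow\overline O$, the sheaves $\mathcal H^n i^*\mathrm{IC}(O,L)$ and $\mathcal H^n i^!\mathrm{IC}(O,L)$ vanish for odd $n$. For even $n$, all their Frobenius eigenvalues equal $q^{n/2}$.

**(b)** Verdier duality preserves Tate complexes. It induces the map $D:\mathcal M\to\mathcal M$ with $D(\mathbf q m)=\mathbf q^{-1}D(m)$ and $D(m_{O,L})=\mathbf q^{-\delta(O)}[\nabla(O,L)]$. The polynomials
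$$P_{O',L';O,L}=\sum_n\,[\mathcal H^{2n}\mathrm{IC}(O,L)|_{O'}:L']\,\mathbf q^n\ \in\ \mathbb Z_{\ge0}[\mathbf q]$$
form the unique family of polynomials in $\mathbf q^{1/2}$ such that:

1. $P_{O,L';O,L}$ is $1$ for $L'=L$ and $0$ otherwise;
2. $\deg P_{O',L';O,L}\le\frac12(\delta(O)-\delta(O')-1)$ for $O'\ne O$;
3. $C=\sum_{O',L'}P_{O',L';O,L}\,m_{O',L'}$ is a finite sum with $DC=\mathbf q^{-\delta(O)}C$.

After the shift $[\delta(O)]$, the case $\varepsilon=1$ gives the main theorem of Chen and Yi [CY1, Theorem 4], together with their positivity theorem [CY1, Theorem 3]. Their dual local system does not appear because $L\cong L^\vee$.

### Previous proofs

Lusztig and Vogan [LV] proved the finite-dimensional theorem using representations of real groups. Mars and Springer [MS] gave a geometric proof. Virk [V] and Soergel–Virk–Wendt [SVW] treat the finite-dimensional case through purity, the Tate property, and cleanness of cuspidal local systems.

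For loop spaces, the only proofs I know are [CY1] and its 2026 sequel [CY2] on the twisted case. The sequel simplifies the proofs of placidness and of the existence of a dimension theory, and keeps the strategy for purity and parity. That strategy has two parts.

- **Purity** comes from explicit transversal slices, built from involutions on affine flag slices, and from formal smoothness criteria for placid ind-schemes [CY1, §6 and Appendix A].
- **Parity** comes from the affine Hecke module. One computes the action of simple reflections in nine cases, proves that convolution commutes with duality, and derives a recursion whose base case is the Lusztig–Vogan theorem [CY1, §§8–9].

### What is new

The contribution is the proof. Each orbit has a base point $x$ with an involution $\psi=\operatorname{Ad}(x)\circ\theta$. Take a cocharacter $\rho$ defining $I$, including loop rotation, and put
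$$\gamma=\rho+\psi\rho .$$

- **Purity** follows by intersecting with the affine space through $x$ spanned by the negative weight vectors of $\gamma$. This needs one tangent space computation, at one point (§3).
- **Parity** follows by showing directly that $\nabla(O,L)$ is Tate. Either it is built from smaller orbits, or a limit under $\gamma$ shows that $\nabla(O,L)=\Delta(O,L)$ (§5).

We also obtain a closed formula for $\delta$. The explicit Hecke action, the algorithm and the slices of [CY1, Theorems 1, 2, 5] are bypassed, and are not reproved here.

Several ideas are borrowed. Purity by contraction goes back to [KL, S1], and attracting sets are used for purity in [Br]. A $\psi$-fixed cocharacter contracts the slices of [MS, §6.4] and [CY1]. Lemmas 1 and 5 adapt [S2] and [RS]. The dichotomy in §5 is the finite-dimensional one of [MS, V, SVW]; compare also [CY1, §8.5]. No result of [CY1], [CY2], [LV] or [MS] is used.

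### Inputs

Besides the affine Bruhat decomposition and the usual formalism of étale sheaves, we use two general results.

**(A) Charts** (Drinfeld [D, Theorem 6.3]). *For a smooth closed subvariety of an affine space over a Laurent series field, the scheme $Y$ of loops with poles of order at most $a$ is placid. That is, every point has an affine étale neighbourhood $Y'=\varprojlim Y_n$, with $Y_n$ of finite type and smooth transition maps.*

We call the $Y_n$ *charts*. The result applies to $\mathcal X$, which is the loop space of the fixed locus of an involution on $\operatorname{Res}_{k((t))/k((t^2))}G$. Explicitly, fix a closed embedding $G\subset \mathrm{SL}_r$, take $a$ large, and put
$$V=t^{-a}\operatorname{Mat}_r(k[[t]]),\qquad Y=\mathcal X\cap V\quad\text{(scheme-theoretically)}.$$
Both are $I$-stable. Finitely presented data on $Y'$ descend to a chart. Closures, codimensions, direct images and intersection complexes are computed in charts, consistently by smooth base change. This is how the objects in the theorem are defined. See [BKV] for the formalism, including equivariant complexes.

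**(B) Weights on a cone.** *Let $\mathbb G_m$ act linearly with positive weights on a finite-dimensional vector space, and let $S$ be a stable closed subvariety containing $0$. Let $F$ be the intersection complex, normalized as above, of an equivariant local system of finite order on a smooth stable subvariety of $S$. Then $\mathcal H^n(F)_0$ is pure of weight $n$.*

Indeed, $F$ is pure of weight $0$ [BBD, 5.3.2]. So $\mathcal H^n(F)_0$ has weights $\le n$, and $H^n(S,F)$ has weights $\ge n$ [BBD, 5.1.14]. The two groups are isomorphic by the contraction lemma [S1, Proposition 1].

## 2. Orbits and their cocharacters

Write $I=TU$, with $U$ the pro-unipotent radical. Let $N$ be generated by $N_G(T)$ and the elements $t^\lambda$, $\lambda\in X_*(T)$. Then $N/T$ is the extended affine Weyl group, with length function $l$. We regard its elements $w$ as cosets in $N$.

The Bruhat decomposition reads $LG(k)=\bigsqcup_{n\in N}UnU$. On each cell $C_w=IwI$, the rule $\kappa(unu')=n$ defines a morphism $\kappa:C_w\to w$. The cells are locally closed and finitely presented in $LG$. The closure of $C_w$ is quasi-compact, and is obtained by adding finitely many shorter cells. Since $\theta$ preserves $U$ and $N$, the map $\kappa$ sends $\mathcal X\cap C_w$ to $\mathcal X\cap w$.

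For $x\in\mathcal X\cap N$, the involution $\psi=\operatorname{Ad}(x)\circ\theta$ preserves $T$, and
$$g\cdot x=g\,\psi(g)^{-1}x. \tag{1}$$

**Lemma 1.** *Every $y\in\mathcal X\cap C_w$ lies in $U\cdot\kappa(y)$. The $I$-orbits in $\mathcal X\cap C_w$ are its connected components, and there are finitely many.*

*Proof.* Put $x=\kappa(y)$. Acting by $U$, we may assume $y=ux$ with $u\in U$. The equation $\theta(y)=y^{-1}$ then says $\psi(u)=u^{-1}$. As $U$ is pro-unipotent, the $t$-adic limit $v=\lim_n u^{(p^n+1)/2}$ exists and satisfies $v^2=u$. Also $\psi(v)=v^{-1}$, so $v\cdot x=y$ by (1).

Next, $\mathcal X\cap w=\{\tau x:\tau\in T,\ \psi(\tau)=\tau^{-1}\}$. The homomorphism $\tau\mapsto\tau\psi(\tau)^{-1}$ maps $T$ smoothly onto the identity component of the group of such $\tau$. Hence the $T$-orbits on $\mathcal X\cap w$ are its finitely many components. Their preimages under $\kappa$ are the $I$-orbits. ∎

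The first paragraph of the proof works over any $k$-algebra. So the orbit maps $I\to O$ have étale-local sections, and orbits are smooth in charts. By the lemma, $O$ is constructible and locally closed in $Y$, and $\overline O\setminus O$ is a finite union of orbits lying in shorter cells.

From now on, an orbit $O=I\cdot x$ comes with its cell $C_w$, a point $x\in\mathcal X\cap w$, and the involution $\psi$.

Let $c\in\mathbb G_m$ rotate loops by $t\mapsto ct$. Extend $\theta$ to $LG\rtimes\mathbb G_m$ by the identity on $\mathbb G_m$. This group acts on $\mathcal X$ by the same formula as before, and (1) still holds. The involution $\psi$ preserves the torus $\widehat T=T\times\mathbb G_m$ and its projection to $\mathbb G_m$.

Fix $\rho=(\rho_0,h)\in X_*(\widehat T)$, with $\rho_0$ dominant regular and $h$ large. Then $\mathfrak i=\operatorname{Lie}I$ is the part of $L\mathfrak g$ of nonnegative $\rho$-weight. Define
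$$\gamma=\rho+\psi\rho .$$
This cocharacter is fixed by $\psi$, so it fixes $x$. Its rotation component is $2h$, independently of $x$. A weight that is nonnegative on $\gamma$ is nonnegative on $\rho$ or on $\psi\rho$. Therefore
$$(L\mathfrak g)_{\gamma\ge0}\subset\mathfrak i+\psi(\mathfrak i). \tag{2}$$

**Lemma 2.** *Equivariant local systems on an orbit are direct sums of rank one systems of order at most two. Every orbit is stable under each of the cocharacters $\gamma$, and these local systems are $\gamma$-equivariant.*

*Proof.* The stabilizer of $x$ in $I$ is $T^\psi\ltimes(U\cap\psi U)^\psi$. Conjugation by $\gamma$ contracts the second factor to $1$, so that factor is connected. Hence the equivariant local systems on $O$ are the $\kappa$-pullbacks of the $T$-equivariant ones on $T\cdot x$. These correspond to representations of $\pi_0(T^\psi)$. This group is killed by $2$, since $\tau^2=\tau\psi(\tau)\in(T^\psi)^\circ$ for $\tau\in T^\psi$.

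Now let $\gamma'$ be the cocharacter of another orbit. Then $\gamma'-\gamma\in X_*(T)$, and $\gamma'$ acts on $T\cdot x$ through this cocharacter of $T$. Since $\kappa$ is $\widehat T$-equivariant, the last assertion follows. ∎

## 3. Purity

**Proposition 3.** *For every pair $(O_1,L)$, the stalks of $\mathcal H^n\mathrm{IC}(O_1,L)$ are pure of weight $n$.*

*Proof.* By equivariance it suffices to treat the base point $x$ of an orbit in $\overline O_1$. Its cocharacter $\gamma$ acts linearly on $V$, and we write $V=V_{<0}\oplus V_{\ge0}$ according to the weights. Since $2h>0$, the space $V_{<0}$ is finite-dimensional. Put
$$S=Y\cap(x+V_{<0}).$$
This is a scheme of finite type, and $\gamma^{-1}$ contracts it to $x$.

*Step 1: every vector in $T_xY\cap V_{\ge0}$ is tangent to $I\cdot x$.*

Such a vector is $\eta x$, with $\eta\in(L\mathfrak g)_{\gamma\ge0}$ and $\psi\eta=-\eta$. By (2), write $\eta=\eta_1+\psi\eta_2$ with $\eta_1,\eta_2\in\mathfrak i$. Then $\xi=\frac12(\eta_1-\eta_2)\in\mathfrak i$ satisfies $\xi-\psi\xi=\eta$. By (1), the differential of the orbit map sends $\xi$ to $\eta x$.

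*Step 2: the action map $I\times S\to Y$ has the infinitesimal lifting property at $(1,x)$.*

Let $(A,\mathfrak m)$ be an Artin local $k$-algebra with residue field $k$, and let $\mathfrak a\subset\mathfrak m$ be an ideal with $\mathfrak a\mathfrak m=0$. Suppose that $y\in Y(A)$ reduces modulo $\mathfrak a$ to $\bar g\cdot\bar s$, where $(\bar g,\bar s)$ is centred at $(1,x)$. We must lift this factorization to $A$.

Lift $\bar g$ to $g\in I(A)$ and replace $y$ by $g^{-1}\cdot y$. Then
$$y=x+z_-+z_+,\qquad z_-\in\mathfrak m\otimes V_{<0},\quad z_+\in\mathfrak a\otimes V_{\ge0}.$$
The ideal of $Y$ is generated by polynomials $f$ that are homogeneous for $\gamma$, say $f(\gamma(c)\cdot z)=c^df(z)$. For each of them,
$$0=f(y)=f(x+z_-)+df_x(z_+).$$
If $d\ge0$, the first term vanishes, because $f(x)=0$ and $z_-$ has negative weights. If $d<0$, the second term vanishes, because $z_+$ has nonnegative weights. In both cases $df_x(z_+)=0$.

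By Step 1, $z_+=(\xi-\psi\xi)x$ for some $\xi\in\mathfrak a\otimes\mathfrak i$. So $(1-\xi)\cdot y=x+z_-$. This point lies in $Y(A)$, hence in $S(A)$, and $y=(1+\xi)\cdot(x+z_-)$ is the required lift.

*Step 3: comparison of stalks.*

Choose an étale neighbourhood $Y'$ of $x$ and a chart $Y'\to Y_0$ to which $(O_1,L)$ descends. Put $E=(I\times S)\times_YY'$, with its point $e$ above $(1,x)$. Write $I=\varprojlim I_n$, with $I_n$ smooth finite-dimensional quotients. For large $n$, the étale map $E\to I\times S$ descends to an étale map $E_n\to I_n\times S$, and $E\to Y_0$ factors through $E_n$. We obtain morphisms of schemes of finite type
$$Y_0\longleftarrow E_n\longrightarrow S.$$

The right arrow is smooth. The left arrow is smooth at the image of $e$, by the Artinian lifting criterion [EGA, 17.14.2]. Indeed, a test point of $E_n$ lifts to $E$ because $I\to I_n$ is formally smooth, and $E\to Y'\to Y_0$ has the lifting property by Step 2.

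By equivariance, the two pullbacks of $(O_1,L)$ agree on $E$. Hence they agree on $E_n$ for large $n$. In particular, $(S\cap O_1)_{\rm red}$ is smooth near $x$, and so everywhere, by contraction. Intersection complexes commute with smooth pullback, so
$$\mathrm{IC}(O_1,L)_x\cong\mathrm{IC}(S\cap O_1,\,L|_{S\cap O_1})_x .$$
By Lemma 2, input (B) applies to the right-hand side. ∎

## 4. Projective lines

Let $\alpha$ be a simple affine root. Write $s$ for its reflection, $\dot s\in N$ for a lift, $U_{\pm\alpha}$ for the root subgroups, and $P=P_\alpha$ for the minimal parahoric.

A $P$-orbit $Z=P\cdot y$ meets finitely many cells, so it contains finitely many $I$-orbits. Through $Ig\mapsto Ig\cdot y$, these correspond to the orbits of $H=\operatorname{Stab}_P(y)$ on the line
$$\Lambda=I\backslash P\cong\mathbb P^1 .$$
One $H$-orbit $\Lambda^\circ$ is open and dense. Its complement has at most two points, since otherwise $H(k)$ would act through a finite group. Thus
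$$\Lambda^\circ\cong\mathbb P^1,\ \mathbb A^1\ \text{or}\ \mathbb G_m. \tag{3}$$

Let $O\subset Z$ be the corresponding dense $I$-orbit. Then $\overline O$ is $P$-stable, and $Z$ is covered by translates of $O$. So $Z$ is open in $\overline O$, and $P\to Z$ has étale-local sections. Consequently $I\backslash Z\to P\backslash Z$ is the map $\Lambda/H\to\mathrm{pt}/H$. Equivariant sheaves on $Z$ can therefore be studied on the line $\Lambda$.

**Lemma 4.** *Let $O=I\cdot x$, and suppose that $\psi\alpha<0$. Then $O$ is the dense orbit in $P\cdot x$, and one of the following holds.*

1. *$\psi\alpha\neq-\alpha$, and $\Lambda\setminus\Lambda^\circ$ is one point, lying over $C_{sw\theta(s)}$.*
2. *$\psi\alpha=-\alpha$, and $\Lambda\setminus\Lambda^\circ$ is two points, lying over $C_{sw}$.*

*Proof.* The points of $\Lambda$ are $Iu$, for $u\in U_{-\alpha}$, and $I\dot s$. Since $w^{-1}\alpha=\theta\psi\alpha<0$, we have $U_{-\alpha}x\subset xU$.

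Suppose $\psi\alpha\ne-\alpha$. Then $\psi(u)$ lies in a positive root subgroup other than $U_\alpha$, hence in the pro-unipotent radical of $P$. So $u\cdot x=u\psi(u)^{-1}x\in Uux\subset UxU$, and $u\cdot x\in O$ by Lemma 1. The remaining point $\dot s\cdot x$ lies in the cell of $sw\theta(s)=s\,s_{\psi\alpha}w\neq w$.

Suppose $\psi\alpha=-\alpha$. In the $\mathrm{SL}_2$-coordinates of $\alpha$, there is a constant $b\in k^\times$ with
$$u\,\psi(u)^{-1}=\begin{pmatrix}1&0\\ z&1\end{pmatrix}\begin{pmatrix}1&bz\\0&1\end{pmatrix}=\begin{pmatrix}1&bz\\ z&1+bz^2\end{pmatrix}.$$
If $1+bz^2\ne0$, this element lies in $IU_{-\alpha}$, so $u\cdot x\in C_w$. These $z$ form a connected set containing $0$, so $u\cdot x\in O$ by Lemma 1. At the two roots of $1+bz^2$, the element lies in $I\dot s$, so $u\cdot x\in C_{sw}$. By (3), no further point is missing from $\Lambda^\circ$. ∎

The next lemma shows that codimensions are well defined and that a dimension theory exists. A *branch* at $y$ means an irreducible component through $y$ in a chart.

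**Lemma 5.** *Put $d(O)=\frac12\big(l(w)+\dim T\cdot x\big)$. For $y\in\overline O$, the orbit $I\cdot y$ has codimension $d(O)-d(I\cdot y)$ in every branch of $\overline O$ at $y$. In particular, $\delta=\lfloor d\rfloor$ is a dimension theory.*

*Proof.* First suppose that $O$ is dense in $P\cdot x$ and that $O'$ is another orbit there. We claim that $d(O')=d(O)-1$.

If $\psi\alpha>0$, then $sw>w$, and applying $\theta(\cdot)^{-1}$ gives $w\theta(s)>w$. Then $Px\theta(P)$ contains no cell shorter than $C_w$, which contradicts $O'\subset\overline O\setminus O$. So Lemma 4 applies. Note that $\dim T\cdot x$ is the dimension of the $(-1)$-eigenspace of $\psi$ on $X_*(T)\otimes\mathbb Q$. In case 1, the length drops by two and $\psi$ is replaced by a conjugate. In case 2, the length drops by one and $\psi$ is replaced by $s\psi$, which lowers that dimension by one. This proves the claim.

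So $d$ gives the correct codimensions inside each $P$-orbit. If $\overline O$ is $P$-stable, the assertion at $y$ thus becomes a statement about the codimension of $P\cdot y$. It is then unchanged when $y$ is translated by $P$.

Now induct on $l(w)$. If $l(w)=0$, then $O$ is closed and there is nothing to prove. Otherwise choose $\alpha$ with $w^{-1}\alpha<0$, that is, $\psi\alpha<0$. By Lemma 4 there is an orbit $O'\subset P\cdot x\setminus O$. The action map
$$P\times^I\overline{O'}\longrightarrow\overline O$$
is proper. It restricts to a finite surjection between the dense open subsets $P\times^IO'$ and $P\cdot x$.

Hence each branch of $\overline O$ at $y$ has the dimension of a branch of the source at some point $[g,y']$ above $y$. Translating by $g^{-1}$, we may assume $g=1$. The source is a locally trivial bundle over $\mathbb P^1$ with fibre $\overline{O'}$. So this dimension is one more than that of a branch of $\overline{O'}$ at $y$. The claim and the induction hypothesis finish the proof. ∎

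## 5. Direct images are Tate

Tate complexes are preserved by cones, shifts, integral Tate twists, direct summands and truncations. By Lemma 2, a Tate complex on one orbit is an iterated extension of complexes $L(m)[n]$.

On a $P$-stable finite union of orbits $Z$, let $\pi:I\backslash Z\to P\backslash Z$ be the projection. It is a $\mathbb P^1$-bundle. By proper base change, the stalk of $\pi^*\pi_*F$ at $y$ is $R\Gamma(\Lambda,F)$, where $\Lambda$ is the line attached to $y$.

Since $p$ is odd, (3) leaves two possibilities for a rank one local system of order at most two on $\Lambda^\circ$:

- it is constant; or
- $\Lambda^\circ\cong\mathbb G_m$ and it is the quadratic Kummer sheaf, whose ordinary and compactly supported cohomology both vanish.

In both cases the eigenvalues on its compactly supported cohomology are powers of $q$. Decomposing $\Lambda$ into $\Lambda^\circ$ and its complement, we conclude that
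$$\pi^*\pi_*\ \text{preserves Tate complexes.} \tag{4}$$

**Proposition 6.** *Every $\nabla(O,L)$ is Tate.*

*Proof.* Induct on $l(w)$. Let $J$ be the set of simple affine roots $\alpha$ with $\psi\alpha<0$. For $\alpha\in J$, Lemma 4 says that $O$ is a dense proper subset of $P_\alpha\cdot x$. In particular, $\overline O$ is $P_\alpha$-stable.

**Case 1: for some $\alpha\in J$, the system $L$ is constant on $\Lambda^\circ$.**

Let $Z=P_\alpha\cdot x$, with open embedding $j_Z:Z\to\overline O$. The action of $H$ on the one-dimensional space $H^0(\Lambda^\circ,L)$ defines a $P_\alpha$-equivariant local system $\widetilde L$ on $Z$ extending $L$.

Choose an orbit $O'\subset Z\setminus O$. It corresponds to a finite $H$-stable subset of $\Lambda$. On $Z$, the sheaf $\pi^*\pi_*(\widetilde L|_{O'})$ is the tensor product of $\widetilde L$ with the permutation representation on this set. So it has $\widetilde L$ as a direct summand. By smooth base change, $j_{Z*}$ commutes with $\pi^*\pi_*$. Hence $j_{Z*}\widetilde L$ is a direct summand of $\pi^*\pi_*\nabla(O',\widetilde L|_{O'})$. It is therefore Tate, by induction and (4).

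Computing on $\Lambda$, the direct image of $L$ along $O\hookrightarrow Z$ has two cohomology sheaves. They are $\widetilde L$ in degree $0$ and $\widetilde L|_{Z\setminus O}(-1)$ in degree $1$. Applying $j_{Z*}$ gives a triangle
$$j_{Z*}\widetilde L\longrightarrow\nabla(O,L)\longrightarrow\bigoplus_{O'\subset Z\setminus O}\nabla(O',\widetilde L|_{O'})(-1)[-1]\xrightarrow{+1}.$$
The outer terms are Tate, so the middle term is Tate.

**Case 2: for every $\alpha\in J$, the system $L$ is nonconstant on $\Lambda^\circ$.**

This includes $J=\emptyset$, which starts the induction. We show that the cone $F$ of $\Delta(O,L)\to\nabla(O,L)$ is zero. Let $\Sigma$ be the closure of the set where $F$ has nonzero stalk. It is a closed union of orbits in $\overline O\setminus O$.

Fix $\alpha\in J$. Then $L$ is the Kummer sheaf on $\Lambda^\circ\cong\mathbb G_m$, and $\psi\alpha=-\alpha$ by Lemma 4. The vanishing of Kummer cohomology gives $\pi_*\Delta(O,L)=\pi_*\nabla(O,L)=0$, so $\pi_*F=0$.

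A nonzero complex with finite support on $\mathbb P^1$ has nonzero cohomology. So if $F_y\ne0$, then $F$ is nonzero at infinitely many points of the line attached to $y$, and $P_\alpha\cdot y\subset\Sigma$. Thus $\Sigma$ is stable under every $P_\alpha$ with $\alpha\in J$.

For a simple affine root $\alpha$, the number
$$\langle\alpha,\gamma\rangle=\langle\alpha,\rho\rangle+\langle\psi\alpha,\rho\rangle$$
is zero if $\alpha\in J$ and positive otherwise. The rotation component of $\gamma$ is positive. Hence the affine roots that are nonnegative on $\gamma$ are the roots of a standard parahoric $Q$. Its Levi subgroup $M$ is generated by $T$ and the $U_{\pm\alpha}$ with $\alpha\in J$. In particular, $M$ preserves $\Sigma$.

Both $Q$ and $M$ are $\psi$-stable, because $\psi\gamma=\gamma$. By (1), $\overline O\subset Qx$. Conjugation by $\gamma$ contracts $Q$ onto $M$, so we obtain a morphism
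$$\lambda:\overline O\to\mathcal X\cap Mx,\qquad \lambda(y)=\lim_{c\to0}\gamma(c)\cdot y .$$

The target is the fixed locus of an involution on $Mx$, so it is a smooth variety. Its $M$-orbits are open: at a point $y$, the map $\xi\mapsto\xi-\operatorname{Ad}(y)\theta\xi$ sends $\operatorname{Lie}M$ onto the $(-1)$-eigenspace of $\operatorname{Ad}(y)\theta$, which is the tangent space. Since $\overline O$ is connected and $\lambda(x)=x$, it follows that $\lambda(\overline O)\subset M\cdot x$.

The set $\Sigma$ is closed, and it is $\gamma$-stable by Lemma 2. So $\lambda(\Sigma)\subset\Sigma\cap M\cdot x$. This intersection is empty, because $\Sigma$ is $M$-stable and does not contain $x$. Hence $\Sigma=\emptyset$, and $\nabla(O,L)=\Delta(O,L)$ is Tate. ∎

## 6. Proof of the theorem

**Intersection complexes are Tate.** Let $F$ be a Tate complex on a locally closed finite union of orbits, and let $O'$ be an orbit open in its support. By Proposition 6, the direct image of $F|_{O'}$ is Tate. The cone of the adjunction map from $F$ to this direct image is Tate and has smaller support. By induction, $F$ is an iterated extension of restrictions of complexes $\nabla(O',L')(m)[n]$. Hence direct image along an open embedding of finite unions of orbits preserves Tate complexes.

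Filter $\overline O$ by codimension, and let $j_c$ be the open embedding that adds the orbits of codimension $c$. If $b$ is the largest codimension, Deligne's formula [BBD, 2.1.11] reads
$$\mathrm{IC}(O,L)=\tau_{<b}\,j_{b*}\cdots\tau_{<1}\,j_{1*}L .$$
So $\mathrm{IC}(O,L)$ is Tate.

**Part (a).** An eigenvalue on a stalk of $\mathcal H^n\mathrm{IC}(O,L)$ is an integral power of $q$. By Proposition 3 it has weight $n$. So $n$ is even and the eigenvalue is $q^{n/2}$.

If $i:O'\to\overline O$ has codimension $c$, then Verdier duality and $L\cong L^\vee$ give
$$\mathcal H^n i^!\mathrm{IC}(O,L)\cong\big(\mathcal H^{2c-n}i^*\mathrm{IC}(O,L)\big)^\vee(-c). \tag{5}$$
This proves the assertion for $i^!$.

**Part (b).** Verdier duality, normalized by $\delta$, satisfies
$$\mathbb D\Delta(O,L)=\nabla(O,L)[2\delta(O)](\delta(O)),\qquad \mathbb D\,\mathrm{IC}(O,L)=\mathrm{IC}(O,L)[2\delta(O)](\delta(O)).$$
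By the first identity and Proposition 6, it preserves Tate complexes and induces $D$. By (a), $C=[\mathrm{IC}(O,L)]$, so the second identity gives condition 3. Conditions 1 and 2 follow from Deligne's formula.

For uniqueness, suppose that two solutions have a nonzero difference. Choose an orbit $O'$ maximal for the closure order among those occurring in it, and let $R\neq0$ be the coefficient of some $m_{O',L'}$. By condition 1, $O'\ne O$. Put $c=\delta(O)-\delta(O')$. Since $D$ is triangular, condition 3 gives
$$R(\mathbf q)=\mathbf q^{c}R(\mathbf q^{-1}).$$
By condition 2, all exponents on the left are less than $c/2$, and all exponents on the right are greater than $c/2$. This is a contradiction. ∎

**Corollary.** *Part (a) also holds for $L^+G$-orbits and $L^+G$-equivariant local systems.*

*Proof.* An $L^+G$-orbit is irreducible and is a finite union of $I$-orbits, so it contains a dense $I$-orbit $O$. It is covered by translates of $O$, hence is smooth in charts. The intersection complex of an equivariant local system on it is therefore a direct sum of complexes $\mathrm{IC}(O,L)$. This gives the statement for stalks, and duality gives it for costalks, as in (5). ∎

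**Remark.** It is left open in [CY2, §4] whether closed Iwahori orbits in one connected component of the twisted loop space have the same relative dimension. They do. By Lemma 4, a closed orbit has $l(w)=0$. Each component of $LG$ contains only one such $w$, and the formula of Lemma 5 depends only on $w$.

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BKV] A. Bouthier, D. Kazhdan, Y. Varshavsky, *Perverse sheaves on infinite-dimensional stacks, and affine Springer theory*, arXiv:2003.01428.

[Br] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003).

[CY1] T.-H. Chen, L. Yi, *Singularities of orbit closures in loop spaces of symmetric varieties*, arXiv:2310.20006.

[CY2] T.-H. Chen, L. Yi, *Singularities of orbit closures in loop spaces of symmetric varieties II: twisted cases*, arXiv:2609.39079.

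[D] V. Drinfeld, *Infinite-dimensional vector bundles in algebraic geometry (an introduction)*, in *The Unity of Mathematics*, Birkhäuser, 2006; arXiv:math/0309155.

[EGA] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 32 (1967).

[KL] D. Kazhdan, G. Lusztig, *Schubert varieties and Poincaré duality*, Proc. Sympos. Pure Math. 36 (1980).

[LV] G. Lusztig, D. Vogan, *Singularities of closures of $K$-orbits on flag manifolds*, Invent. Math. 71 (1983).

[MS] J. G. M. Mars, T. A. Springer, *Hecke algebra representations related to spherical varieties*, Represent. Theory 2 (1998).

[RS] R. W. Richardson, T. A. Springer, *The Bruhat order on symmetric varieties*, Geom. Dedicata 35 (1990).

[S1] T. A. Springer, *A purity result for fixed point varieties in flag manifolds*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).

[S2] T. A. Springer, *Some results on algebraic groups with involutions*, Adv. Stud. Pure Math. 6 (1985).

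[SVW] W. Soergel, R. Virk, M. Wendt, *Equivariant motives and geometric representation theory*, arXiv:1809.05480.

[V] R. Virk, *Some geometric facets of the Langlands correspondence for real groups*, arXiv:1312.7483.
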